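\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\eps}{\epsilon}
\newcommand{\tpi}{\tilde\pi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\MV}{MV}

\newcounter{myintro}
\newtheorem{introthm}[myintro]{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
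\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\newtheorem{introex}[myintro]{Example}
\numberwithin{equation}{subsection}
\numberwithin{myintro}{section}

\title{Trees of Rational Curves in Projective Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all irreducible components of the space of genus zero stable maps to a projective toric variety $X$. The variety may be singular or non-normal, and the characteristic is arbitrary. The components are indexed by combinatorial objects that we call maximal twisted Cayley trees. In characteristic zero we deduce a classification of the components of $\Hilb_{dm+1}(X)$ whose general element is reduced and connected. This extends a theorem of Ilten and Levinson on the components whose general element is a smooth rational curve. For smooth $X$ we also compute the dimension of the space of stable maps at every point, and we list its components for all Hirzebruch surfaces and all curve classes.
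\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A moduli space of rational curves on a projective variety usually has several irreducible components, and on many of them the general curve is reducible. Finding these components amounts to deciding which trees of rational curves can be deformed into which others. In this paper we solve that problem for projective toric varieties.

Let $X=X_\A$ be the projective toric variety, not necessarily normal, of a finite set $\A$ of lattice points. Building on the work of Ilten and Zotine on linear spaces \cite{IZ}, Ilten and Levinson encode a rational curve in $X$ by a \emph{Cayley structure} on a face of $\A$. Their main theorem \cite[Corollary 5.2.3]{IL} says that, in characteristic zero, the maximal smooth primitive Cayley structures of degree $d$ index the components of $\Hilb_{dm+1}(X)$ whose general element is a smooth rational curve. We will remove both the smoothness and the irreducibility of the curve from this statement.

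Our results are phrased in terms of \emph{Cayley trees}, which are trees with compatible Cayley structures at their vertices (Definition \ref{defn:tree}). When $X$ is not normal, a finite amount of additional data is needed, which we call a \emph{twist}. A twisted Cayley tree $(\Gamma,\eps)$ determines an irreducible closed subset $Z_{\Gamma,\eps}$ of the space $\Mbar_{0,n}(X,d)$ of $n$-marked genus zero stable maps of degree $d$. We define when one Cayley tree \emph{dominates} another, and hence when a tree is \emph{maximal} (Definition \ref{defn:max}). Domination involves a finite choice, a system of linear inequalities, a rank condition, and a condition on the twist.

\begin{introthm}[See Corollary \ref{cor:maps}]\label{thm:A}
Over any algebraically closed field, the irreducible components of $\Mbar_{0,n}(X_\A,d)$ correspond bijectively, via $(\Gamma,\eps)\mapsto Z_{\Gamma,\eps}$, to the isomorphism classes of maximal twisted Cayley trees of degree $d$ with $n$ markings.
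\end{introthm}

The proof rests on a description of every stable map in the closure of the locus with a given Cayley tree (Theorem \ref{thm:closure}). In particular, it decides which genus zero stable maps to $X$ are smoothable.

Two more things are needed for the Hilbert scheme. We characterize combinatorially the trees whose general curve is \emph{embedded} (Theorem \ref{thm:embedded}). We also weaken the rank condition, since the image of a stable map does not see the moduli of contracted components. This leads to the notion of a \emph{Hilbert-maximal} tree (Definition \ref{defn:hilbmax}).

\begin{introthm}[See Theorem \ref{thm:hilb}]\label{thm:B}
In characteristic zero, the irreducible components of $\Hilb_{dm+1}(X_\A)$ whose general element is reduced and connected correspond bijectively to the isomorphism classes of Hilbert-maximal embedded twisted Cayley trees of degree $d$.
\end{introthm}

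The theorem of Ilten and Levinson is the case of trees with one vertex. Connectedness is a natural limit for a result of this kind. Indeed, adding $g$ isolated points turns any component of the Hilbert scheme of smooth connected curves of degree $d$ and genus $g$ in $\PP^N$ into a component of $\Hilb_{dm+1}(\PP^N)$. We do not treat components whose general element is disconnected or non-reduced, nor do we study the scheme structure of the components.

In general, testing maximality requires a finite search. We give direct criteria in two cases. For trees with one vertex, Proposition \ref{prop:onevertex} answers \cite[Question 5.2.6]{IL}. For smooth $X$ and arbitrary trees, maximality is a numerical condition. Let $f$ be a stable map whose components have classes $\beta_v$, and let $\tau_v$ be the face of the smallest orbit closure containing the image of the component $v$. For a choice $\boldsymbol\tau'$ of faces $\tau'_v\supseteq\tau_v$, set
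\begin{equation*}\tag{$*$}\label{eqn:delta}
\begin{split}
\delta(\boldsymbol\tau')={}&n-3+\sum_v\bigl(\dim\tau'_v-K_{X_{\tau'_v}}\cdot\beta_v\bigr)\\
&-\sum_{e=vw}\dim(\tau'_v\vee\tau'_w)-\#\{e=vw:\tau'_v\neq\tau'_w\}.
\end{split}
\end{equation*}
Here $e$ runs over the edges of the dual tree, and $\vee$ denotes the smallest face containing two given faces.

\begin{introthm}[See Theorem \ref{thm:smooth}]\label{thm:C}
If $X$ is smooth, the dimension of $\Mbar_{0,n}(X,d)$ at $f$ is the maximum of the numbers $\delta(\boldsymbol\tau')$.
\end{introthm}

The closest earlier work on components of spaces of stable maps is by Cobos Rabano and Mann \cite{CM}, who treat smooth toric varieties. They give numerical conditions, some necessary and some sufficient, for a decorated dual tree to yield a component. For the blowup of $\PP^2$ at a point they list the components in a range of classes, and they note that their criteria become inconclusive at five times the class of a line. We prove Theorem \ref{thm:C} using their presentation of stable maps by sections of line bundles. It gives a condition that is both necessary and sufficient, and it settles every class on every Hirzebruch surface (Corollary \ref{cor:hirzebruch}).

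The inequalities in our definition of domination express the existence of a tropical curve. That genus zero tropical curves lift to algebraic ones is due to Nishinou and Siebert \cite{NS} and Speyer \cite{Speyer}, and our proof of Theorem \ref{thm:closure} follows Speyer's use of explicit product formulas. Ranganathan \cite{Ran} shows that the space of genus zero log stable maps to a normal toric variety with fixed contact orders is irreducible, and describes it tropically. This gives another route to the closure of a locus of irreducible curves. Here we must also treat loci of reducible curves and non-normal targets, and decide when a limit is \emph{general} among the maps of its type.

We recall toric varieties and Cayley structures in \S\ref{sec:prelim} and introduce Cayley trees in \S\ref{sec:trees}. Theorems \ref{thm:A} and \ref{thm:B} are proved in \S\ref{sec:strat} and \S\ref{sec:hilb}, and the direct criteria in \S\ref{sec:criteria}. The following example shows that the two moduli spaces have different answers.

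\begin{introex}[A cone]\label{ex:cone}
Let $\A=\{(0,0),(0,1),(1,1),\ldots,(a,1)\}$ with $a\geq4$, so that $X$ is the cone over a rational normal curve of degree $a$. An irreducible curve in $X$ of degree at most $a$ is a ruling or a hyperplane section. For $2\leq d<a$ there are thus no smooth rational curves of degree $d$, while the unions of $d$ rulings form a component of $\Hilb_{dm+1}(X)$.

A union of $a$ rulings is a limit of smooth hyperplane sections, so these unions do not form a component of $\Hilb_{am+1}(X)$. However, the stable maps obtained by attaching $a$ rulings to a contracted curve do form a component of $\Mbar_{0,0}(X,a)$. They move in a family of dimension $2a-3$, and the only other maps that could specialize to a general one are the smooth hyperplane sections, which move in dimension $a+1\leq2a-3$. See Example \ref{ex:cone2}.
\end{introex}

\section{Preliminaries}\label{sec:prelim}
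\subsection{Toric Varieties}
The ground field $\KK$ is algebraically closed. Its characteristic is arbitrary except in \S\ref{sec:hilb}. Let $\A$ be a finite subset of a lattice $M$ and let $T=\Hom(M,\KK^*)$. Then $X=X_\A\subseteq\PP^{\#\A-1}$ is the closure of the image of $t\mapsto(t(u))_{u\in\A}$. We write $x_u$ for its homogeneous coordinates and $\chi^m$ for characters. A general reference is \cite{CLS}.

For a face $\tau$ of $\A$, let $M_\tau$ be the lattice generated by the differences of elements of $\tau$. Set $N_\tau=\Hom(M_\tau,\ZZ)$ and $T_\tau=\Hom(M_\tau,\KK^*)$. We identify $T_\tau$ with the orbit in $X$ where exactly the $x_u$ with $u\in\tau$ are non-zero, and denote its closure by $X_\tau$. For $\pi\in N_\tau$ and $c\in\KK^*$, the point $c^\pi\in T_\tau$ is $m\mapsto c^{\pi(m)}$. For $\xi\in N_\tau\otimes\RR$, let $\hat\xi$ be the affine function on $\tau$ with linear part $\xi$ and minimum zero, and let $\tau^\xi$ be the face where it vanishes. Over a valued field, a point of $T_\tau$ with valuation $\xi$ specializes to the point of $T_{\tau^\xi}$ given by its leading coefficients on $M_{\tau^\xi}$.

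We fix $d\geq1$ and $n\geq0$. Only the underlying topological space of the proper stack $\Mbar_{0,n}(X,d)$ will matter; see \cite{FP,AO} for its construction.

\subsection{Cayley Structures}\label{sec:cayley}
A \emph{Cayley structure} on $\tau$ is a non-empty tuple of non-zero vectors $\pi_k\in N_\tau$ with sum zero. Its \emph{degree} is the constant function $\sum_k\hat\pi_k$. In \cite{IL} the same data is recorded as the affine map $(\hat\pi_k)_k$ from $\tau$ to a dilated simplex.

For $y,p\in\KK^2$ write $[y,p]=y_0p_1-y_1p_0$. A rational function on $\PP^1$ is determined up to a scalar by its divisor. Hence any non-constant map $\PP^1\to X_\tau$ meeting $T_\tau$ has the form
\begin{equation}\label{eqn:param}
y\longmapsto t\prod_k[y,p_k]^{\pi_k}
\end{equation}
for a unique Cayley structure, some $t\in T_\tau$, and pairwise independent vectors $p_k\in\KK^2$ (compare \cite[Proposition 3.2.1]{IL}). The map has the degree of the Cayley structure, and it sends $p_k$ into the orbit of the face $\tau^{\pi_k}$.

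Ilten and Levinson define explicit combinatorial conditions on a Cayley structure called \emph{primitive} and \emph{smooth}. We use only the following consequence of \cite[Theorems 4.1.2 and 4.1.8]{IL}.

\begin{thm}[Ilten--Levinson]\label{thm:IL}
In characteristic zero, the map \eqref{eqn:param} is a closed embedding for general $p_k$ if and only if the Cayley structure is primitive and smooth.
\end{thm}

For Cayley structures $\pi$ on $\tau$ and $\pi'$ on $\tau'$, they write $\pi\leq\pi'$ if $\tau\subseteq\tau'$ and there is a map $\phi$ of index sets with $\hat\pi_k=\sum_{\phi(i)=k}\hat\pi'_i|_\tau$ for all $k$.

\subsection{Tropicalization}\label{sec:trop}
We give $\KK$ the trivial valuation and use three standard facts.
\begin{enumerate}
\item The tropicalization of a subvariety $V$ of a torus is a finite union of cones, of dimension $\dim V$ \cite[Theorem 3.3.5]{MS}.
\item The tropicalization of the closure of the image of $V$ under a monomial map is the image of $\trop V$ \cite[Corollary 3.2.13]{MS}.
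\item Call a family of sets \emph{laminar} if any two of its members are nested or disjoint. The variety of tuples $([p_h,p_k])_{h<k}$ with non-zero entries tropicalizes to the set of tuples
\[
\omega_{hk}=a_h+a_k+\sum_{I\in\mathcal I,\ h,k\in I}\lambda_I,
\]
where $\mathcal I$ is a laminar family of sets of indices, $a_k\in\RR$, and $\lambda_I\geq0$. This is the tropical Grassmannian of lines \cite{SS}, \cite[\S4.3]{MS}.
\end{enumerate}

\section{Cayley Trees and Stable Maps}\label{sec:trees}
\subsection{Cayley Trees}
Our trees are finite and may have legs. A \emph{flag} is a leg or a half-edge, and $F_v$ is the set of flags at a vertex $v$. The two halves of an edge are denoted by $h$ and $\bar h$.

\begin{defn}\label{defn:tree}
A \emph{Cayley tree} $\Gamma$ is a tree with $n$ legs marked by $1,\ldots,n$ and any number of unmarked legs, together with a face $\tau_v$ of $\A$ for each vertex $v$ and a vector $\pi_k\in N_{\tau_v}$ for each $k\in F_v$. Set $\tau_k=\tau_v^{\pi_k}$, and call $v$ a \emph{ghost} if $\pi_k=0$ for all $k\in F_v$. We require that
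\begin{enumerate}
\item $\sum_{k\in F_v}\pi_k=0$ for every $v$, and $\pi_k\neq0$ for every unmarked leg $k$;
\item $\tau_h=\tau_{\bar h}$ for every edge $e=\{h,\bar h\}$ (we call this face $\tau_e$);
\item every ghost has at least three flags.
\end{enumerate}
The \emph{degree} of $\Gamma$ is $\sum_v\sum_{k\in F_v}\hat\pi_k$.
\end{defn}

From now on all Cayley trees have degree $d$. There are finitely many up to isomorphism.

A stable map $f:C\to X$ has a Cayley tree, its \emph{type}. The underlying tree is the dual tree of $C$, and $T_{\tau_v}$ is the orbit containing the image of the generic point of the component $C_v$. We add an unmarked leg for each point of $C_v$ that maps outside $T_{\tau_v}$ and is neither a node nor a marking. The vectors $\pi_k$ are read off from \eqref{eqn:param}, and are zero at flags mapping into $T_{\tau_v}$. Points of $C$ corresponding to flags are called \emph{special}.

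\subsection{Gluing Data and Twists}
We parametrize the maps of a given type in a slightly more general setting, which will be used again in \S\ref{sec:strat}. A \emph{gluing datum} consists of
\begin{itemize}
\item a tree with at least two flags and a finite set of \emph{free points} at each vertex;
\item sublattices $M_v\subseteq M$ for the vertices and $M_e\subseteq M_v\cap M_w$ for the edges $e=vw$;
\item a vector $\pi_k\in M_v^*$ for each flag or free point $k$ at $v$.
\end{itemize}
The vectors at each vertex must sum to zero, and $\pi_h$ must vanish on $M_e$ for each half $h$ of $e$. A Cayley tree gives a gluing datum with no free points, $M_v=M_{\tau_v}$, and $M_e=M_{\tau_e}$.

Let $T_v$ and $T_e$ be the tori with character lattices $M_v$ and $M_e$. Let $P$ be the variety of tuples of vectors $p_k\in\KK^2$, indexed by flags and free points, such that $[h,k]:=[p_h,p_k]$ is non-zero whenever $h$ is a flag and $k\neq h$ is at the same vertex. For $h\in F_v$ and $t_v\in T_v$ set
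\[
E_h=t_v\prod_{k\neq h}[h,k]^{\pi_k}\in T_v,
\]
where the product is over the flags and free points at $v$. Define $Y\subseteq P\times\prod_vT_v$ by the equations
\begin{equation}\label{eqn:glue}
E_h(m)=E_{\bar h}(m)\qquad\text{for all edges $e=\{h,\bar h\}$ and all $m\in M_e$}.
\end{equation}

Let $U$ be the abelian group, written multiplicatively, generated by an element $-1$ of order two, the symbols $[h,k]$, and the symbols $t_v(m)$ for $m\in M_v$. The relations are $[k,h]=-[h,k]$, $t_v(m+m')=t_v(m)t_v(m')$, and \eqref{eqn:glue}. This group is finitely generated, and its elements define invertible functions on $Y$.

\begin{defn}
A \emph{twist} is a homomorphism $\eps:U_\tors\to\KK^*$ with $\eps(-1)=-1$. We let $Y_\eps\subseteq Y$ be the locus where the elements of $U_\tors$ take the values prescribed by $\eps$.
\end{defn}

\begin{lemma}\label{lemma:twist}
Let $G$ be the kernel of the map $\prod_vT_v\to\prod_eT_e$ taking the ratio of the two restrictions at each edge.
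\begin{enumerate}
\item This map is surjective. The fibers of $Y\to P$ are cosets of $G$, of dimension $\sum_v\rank M_v-\sum_e\rank M_e$.
\item The irreducible components of $Y$ are the disjoint sets $Y_\eps$. Each surjects onto $P$, and $G$ permutes them transitively.
\item An element of $U$ is identically $1$ on $Y_\eps$ if and only if it lies in $\ker\eps$.
\item A Cayley tree has exactly one twist if $X$ is normal.
\end{enumerate}
\end{lemma}
\begin{proof}
The dual map $j:\bigoplus M_e\to\bigoplus M_v$ is injective, as one sees by removing leaves one at a time. This gives (1). It also shows that $-1$ and the brackets generate a subgroup $\{\pm1\}\times\ZZ^b$ of $U$, where $b$ is the number of brackets up to sign. The quotient of $U$ by this subgroup is the cokernel of $j$.

The extensions of $\eps$ to $U$ form a coset $\mathcal T_\eps$ of a torus, and $Y_\eps$ is the fiber product of $P$ and $\mathcal T_\eps$ over $(\KK^*)^b$. Put the injection $\ZZ^b\to U/U_\tors$ in Smith normal form. Then $Y_\eps$ becomes the product of a torus with a finite flat cover of $P$ given by equations $z_i^{n_i}=c_i\beta_i$. Here $c_i\in\KK^*$, and $\beta_1,\ldots,\beta_b$ is a basis for the monomials in the brackets. The brackets are pairwise non-associate irreducible polynomials, so the $c_i\beta_i$ are independent modulo $l$th powers in $\KK(P)^*$ for every prime $l$. Kummer theory, together with the fact that purely inseparable covers are homeomorphisms, shows that the cover is irreducible. Thus $Y_\eps$ is irreducible and surjects onto $P$. Since $G$ is transitive on a fiber, (2) follows.

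Let $g\in U$ have infinite order. If its class in the cokernel of $j$ has infinite order, $g$ is non-constant on the cosets of $G^\circ$. Otherwise some power of $g$ is a non-constant monomial in the brackets. This proves (3).

If $X$ is normal, each $M_\tau$ is saturated in $M_\A$. Then $j$ is injective modulo every prime, so its cokernel is torsion-free and $U_\tors=\{\pm1\}$.
\end{proof}

\subsection{Loci of Stable Maps}
Let $Y_\Gamma$ and $U_\Gamma$ be the variety and the group of a Cayley tree $\Gamma$. A point of $Y_\Gamma$ gives a map \eqref{eqn:param} for each vertex. This map sends $p_h$ to the restriction of $E_h$ to $M_{\tau_h}$. So \eqref{eqn:glue} says that the maps glue, and $Y_\Gamma$ parametrizes exactly the stable maps of type $\Gamma$.

At each vertex we may apply an element of $GL_2$ to all $p_k$, or replace $(p_k,t_v)$ by $(cp_k,c^{-\pi_k}t_v)$. We call these operations \emph{coordinate changes}. They make sense for any gluing datum, and they preserve each $Y_\eps$ because they form a connected group. Two points of $Y_\Gamma$ give isomorphic stable maps exactly when they differ by a coordinate change and an automorphism of $\Gamma$.

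Let $Z^\circ_{\Gamma,\eps}$ be the image of $Y_{\Gamma,\eps}$ in $\Mbar_{0,n}(X,d)$, and let $Z_{\Gamma,\eps}$ be its closure. Set $Z_\Gamma=\bigcup_\eps Z_{\Gamma,\eps}$. As $(\Gamma,\eps)$ runs over the isomorphism classes of \emph{twisted Cayley trees}, the $Z^\circ_{\Gamma,\eps}$ partition $\Mbar_{0,n}(X,d)$ into finitely many irreducible constructible sets. Stable maps have finite automorphism groups, so Lemma \ref{lemma:twist} gives
\begin{equation}\label{eqn:dim}
\dim Z_{\Gamma,\eps}=\sum_v(\#F_v-3+\dim\tau_v)-\sum_e\dim\tau_e.
\end{equation}

\begin{ex}
Let $\A=\{(0,0),(2,0),(0,1),(1,1)\}$ and assume $\operatorname{char}\KK\neq2$. Then $X$ is a ruled cubic surface with a double line. Let $\Gamma$ be the type of two general rulings glued at a point of the double line. If $\chi^{(1,0)}$ takes the values $c_1,c_2$ on the two rulings, the gluing equation is $c_1^2=c_2^2$. There are two twists. For $c_1=-c_2$ we get reducible conics, and for $c_1=c_2$ we get double covers of a ruling.
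\end{ex}

\section{Stratification of the Space of Stable Maps}\label{sec:strat}
\subsection{Degenerations}
Let $\Gamma$ and $\Gamma'$ be Cayley trees. We mark the faces and vectors of $\Gamma'$ with primes. When maps of type $\Gamma'$ specialize to a map of type $\Gamma$, some new nodes appear and every special point has a limit. We record this by a \emph{placement} $\phi$, which consists of the following.
\begin{itemize}
\item A set $S$ of edges of $\Gamma$, and an isomorphism between the marked trees $\Gamma/S$ and $\Gamma'$ with the unmarked legs deleted from both. We write $v'$ for the image of a vertex $v$, and $\Gamma_{v'}$ for the subtree contracted to $v'$.
\item A \emph{location} $\phi(i)$ for each unmarked leg $i$ of $\Gamma'$. If $i$ is at $v'$, its location is a vertex of $\Gamma_{v'}$, an edge of $\Gamma_{v'}$, or a flag at a vertex of $\Gamma_{v'}$ that is not half of an edge in $S$.
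\end{itemize}
The location of any other flag of $\Gamma'$ is the corresponding flag of $\Gamma$.

If $\phi(i)$ is a vertex $v$, we call $i$ a \emph{free leg} at $v$ and set $\tpi_i=\pi'_i$. Let $\tilde\tau_v=\tau'_{v'}$. For $h\in F_v$, let $\tpi_h\in N_{\tilde\tau_v}$ be the sum of the $\pi'_i$ over the flags $i$ at $v'$ whose location is reached from $v$ by leaving through $h$. (If $h$ is not half of an edge in $S$, this means $\phi(i)=h$.)

Consider an edge $e=\{h,\bar h\}$ with $h$ at $v$ and $\bar h$ at $w$. If $e\in S$, set $\tilde\tau_e=\tilde\tau_v$ and
\[
\sigma_e=\Bigl\{\sum_{\phi(i)=e}a_i\pi'_i-\lambda\tpi_{\bar h}\ :\ \lambda>0,\ 0<a_i<\lambda\Bigr\}.
\]
If $e\notin S$, let $\tilde\tau_e$ be the face of the corresponding edge of $\Gamma'$ and set
\[
\sigma_e=\Bigl\{\sum_{\phi(i)=h}a_i\pi'_i-\sum_{\phi(i)=\bar h}a_i\pi'_i\ :\ a_i>0\Bigr\}.
\]
In both cases we regard $\sigma_e$ as a cone in $N_{\tilde\tau_e}\otimes\RR$. Exchanging $h$ and $\bar h$ negates it; for $e\in S$ this is because $\tpi_h+\tpi_{\bar h}=\sum_{\phi(i)=e}\pi'_i$.

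\begin{defn}\label{defn:degen}
The placement $\phi$ is a \emph{degeneration} $\Gamma'\rightsquigarrow\Gamma$ if the following hold.
\begin{itemize}
\item[(D1)] We have $\tau_v\subseteq\tilde\tau_v$ for all $v$, and $\tau_{\phi(i)}\subseteq\tau'_i$ for all flags $i$ of $\Gamma'$. For every flag $h$ of $\Gamma$, the vector $\tpi_h$ restricts to $\pi_h$.
\item[(D2)] There are $\xi_v\in N_{\tilde\tau_v}\otimes\RR$ with $\tilde\tau_v^{\xi_v}=\tau_v$ such that, for every edge as above, $\xi_w-\xi_v$ restricted to $M_{\tilde\tau_e}$ lies in $\sigma_e$.
\end{itemize}
\end{defn}

There are finitely many placements, and (D2) is a system of rational linear equations and inequalities.

A degeneration gives a gluing datum on the tree underlying $\Gamma$. Its free points are the free legs, its vectors are the $\tpi_k$, and its lattices are
\[
\tilde M_v=M_{\tilde\tau_v},\qquad\tilde M_e=M_{\tilde\tau_e}\cap\sigma_e^\perp.
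\]
Let $Y_\phi$ and $U_\phi$ be its variety and group. By (D1), we have $M_v\subseteq\tilde M_v$ and $M_e\subseteq\tilde M_e$, and the vector of a free leg at $v$ vanishes on $M_v$. We therefore have a restriction map $Y_\phi\to Y_\Gamma$, which commutes with coordinate changes, and a homomorphism $U_\Gamma\to U_\phi$.

\begin{thm}\label{thm:closure}
The stable map given by a point of $Y_\Gamma$ lies in $Z_{\Gamma'}$ if and only if that point is in the image of $Y_\phi$ for some degeneration $\phi:\Gamma'\rightsquigarrow\Gamma$.
\end{thm}
\noindent The proof is given in \S\ref{sec:families}.

\subsection{Maximal Cayley Trees}
To find components we need to know when the image of $Y_\phi$ is dense. Let $W_v\subseteq\tilde M_v^*\otimes\RR$ be the annihilator of $M_v$, let $W_e\subseteq\tilde M_e^*\otimes\RR$ be the annihilator of $M_e$, and set $W=\bigoplus_eW_e$. Give opposite signs to the two halves of each edge. For a half $h$ of $e$ at $v$, let $\iota_h:W_v\to W_e\subseteq W$ be restriction times the sign of $h$. For a set $I$ of flags and free legs at $v$, let $\iota_I$ be the sum of the $\iota_h$ over the half-edges $h\in I$.

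\begin{defn}\label{defn:transverse}
A degeneration is \emph{transverse} if one can choose a flag $h(i)$ at $\phi(i)$ for each free leg $i$ so that $W$ is spanned by the subspaces $\iota_{F_v}(W_v)$ and the vectors $\iota_{\{h(i)\}}(\pi'_i)$.

It is \emph{weakly transverse} if $W$ can be spanned in this way with the following change. At each ghost $v$ of $\Gamma$ one chooses a laminar family $\mathcal I_v$ of sets of flags and free legs at $v$, and replaces the vectors coming from the free legs at $v$ by the vectors $\iota_I(\sum_{k\in I}\tpi_k)$ for $I\in\mathcal I_v$.
\end{defn}

The vectors $p_k$ at ghosts do not appear in the equations of $Y_\Gamma$. Let $\bar Y_\Gamma$ be the variety obtained by forgetting them. Its components $\bar Y_{\Gamma,\eps}$ are indexed by the same twists.

\begin{prop}\label{prop:transverse}
If $\phi$ is transverse, every component of $Y_\phi$ dominates a component of $Y_\Gamma$. If it is not, none does. The same holds with ``weakly transverse'' and $\bar Y_\Gamma$.
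\end{prop}
\noindent The proof is given in \S\ref{sec:dominance}.

We say that $\phi$ is \emph{compatible} with a twist $\eps$ of $\Gamma$ if $\eps$ is trivial on the kernel of $(U_\Gamma)_\tors\to U_\phi$. Since $\KK^*$ is divisible, this means that $\eps$ is the pullback of a twist of $U_\phi$. By Lemma \ref{lemma:twist}, it is equivalent to some component of $Y_\phi$ mapping into $Y_{\Gamma,\eps}$. The condition is vacuous if $X$ is normal.

\begin{defn}\label{defn:max}
A Cayley tree $\Gamma'$ \emph{dominates} $(\Gamma,\eps)$ if there is a transverse degeneration $\Gamma'\rightsquigarrow\Gamma$ compatible with $\eps$. We call $(\Gamma,\eps)$ \emph{maximal} if it is not dominated by any $\Gamma'\not\cong\Gamma$.
\end{defn}

\begin{cor}\label{cor:maps}
We have $Z_{\Gamma,\eps}\subseteq Z_{\Gamma'}$ if and only if $\Gamma'$ dominates $(\Gamma,\eps)$. The map $(\Gamma,\eps)\mapsto Z_{\Gamma,\eps}$ is a bijection from the isomorphism classes of maximal twisted Cayley trees to the irreducible components of $\Mbar_{0,n}(X,d)$.
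\end{cor}
\begin{proof}
By Theorem \ref{thm:closure}, the inclusion holds if and only if the images of the finitely many $Y_\phi$ meet $Y_{\Gamma,\eps}$ in a dense set. As $Y_{\Gamma,\eps}$ is irreducible, this happens if and only if one component of one $Y_\phi$ dominates it. Proposition \ref{prop:transverse} now gives the first claim.

Disjoint irreducible constructible sets have distinct closures. So the components are the $Z_{\Gamma,\eps}$ that lie in no other $Z_{\Gamma',\eps'}$. Such an inclusion forces $\Gamma'\not\cong\Gamma$, because \eqref{eqn:dim} does not depend on the twist. The second claim follows from the first.
\end{proof}

\begin{rem}\label{rem:onevertex}
Suppose $n=0$ and $\Gamma$ has one vertex. Then $\Gamma'$ must also have one vertex, and (D2), transversality and compatibility are automatic. Condition (D1) is the relation $\leq$ of \S\ref{sec:cayley}, the free legs being those $i$ for which $\hat\pi'_i$ restricts to zero. In this case domination is the order of \cite{IL}.
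\end{rem}

\begin{ex}\label{ex:cone2}
Take the cone of Example \ref{ex:cone} and $d=a$. A general hyperplane section has a type $\Gamma'$ with one vertex and legs $(1,0)$, $(-1,a)$, and $a$ copies of $(0,-1)$. Let $\Gamma$ be the type of $a$ general rulings attached to a ghost $v$. Take $S$ to be all edges, locate the legs $(0,-1)$ at the legs of the rulings, and make the other two legs free at $v$. This is a degeneration, with $\xi_v=(0,1)$ and $\xi_w=0$ for $w\neq v$.

Here $\tilde M_e=\ZZ(1,0)$ and $W=\RR^a$. The image of $W_v$ is the diagonal, and each free leg contributes one coordinate vector. So $\phi$ is not transverse, as $a\geq4$. Now let $i$ be the leg $(1,0)$ and let $h_1,\ldots,h_a$ be the flags at $v$. The nested sets $\{i,h_1,\ldots,h_j\}$ give the vectors $e_1+\cdots+e_j$, so $\phi$ is weakly transverse.
\end{ex}

\subsection{One-Parameter Families}\label{sec:families}
Let $\LL$ be an algebraic closure of $\KK((s))$, with valuation ring $R$ and maximal ideal $\fm$. A choice of compatible roots of $s$ gives
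\[
\LL^*=s^\QQ\times\KK^*\times(1+\fm),
\]
and $1+\fm$ is divisible. We write $\equiv$ for equality modulo $1+\fm$. All data below are defined over a finite extension of $\KK((s))$, so the base of each family may be taken to be a discrete valuation ring. A stable map lies in $Z_{\Gamma'}$ exactly when it is the special fiber of a family over $R$ whose generic fiber has type $\Gamma'$.

\begin{proof}[Proof of Theorem \ref{thm:closure}]
Choose a root of $\Gamma$. For an edge $e=\{h,\bar h\}$, we always let $h$ be at the end $v$ nearer to the root, and $\bar h$ at the other end $w$. After a coordinate change we may assume that every $p_{\bar h}$ is $(-1,0)$, and that all other flags and free legs have $p_k=(z_k,1)$. In the affine coordinate $y=(x,1)$ we then have
\[
[y,p_k]=x-z_k,\qquad[y,p_{\bar h}]=1,\qquad E_{\bar h}=t_w(-1)^{\tpi_{\bar h}},
\]
where $E$ is formed with the vectors $\tpi_k$ throughout this proof.

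\emph{Step 1: curves.} Consider a family of nodal genus zero curves over $R$ whose special fiber has dual tree $\Gamma$ and in which the nodes in $S$ are smoothed. It is glued along sections from normal surfaces $\mathcal C_{v'}$, one for each component of the generic fiber. For $v$ in $\Gamma_{v'}$ there is a contraction $x_v:\mathcal C_{v'}\to\PP^1_R$ extending the given coordinate on $C_v$. We choose these to have a common pole. Unless $\Gamma_{v'}$ contains the root, we take the pole to be the node leading toward the root. For $e\in S$ we then have
\[
x_v=b_e+q_ex_w,\qquad b_e\in z_h+\fm,\quad0\neq q_e\in\fm.
\]
For $e\notin S$, the section $x_v=b_e\in z_h+\fm$ is glued to the section $x_w=\infty$. Conversely, any such $b_e$ and $q_e$ define a family by the usual plumbing construction.

Suppose the generic fiber carries distinct points indexed by the flags of $\Gamma'$. Their limits define a placement $\phi$, in which a point is free at $v$ if it specializes to a non-special point of $C_v$. For an unmarked leg $i$ set
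\[
c_i=\begin{cases}b_e-x_v(i)&\text{if $\phi(i)=e\in S$, or $\phi(i)=h$ with $e\notin S$},\\
1/x_w(i)&\text{if $\phi(i)=\bar h$ with $e\notin S$}.\end{cases}
\]
The point $i$ specializes to $e\in S$ exactly when $0<\val c_i<\val q_e$. In the other two cases the condition is $\val c_i>0$.

\emph{Step 2: maps.} For a flag $i$ at $v'$, let $\ell_{v,i}=x_v-x_v(i)$ if $x_v(i)\in R$, and $\ell_{v,i}=1-x_v/x_v(i)$ otherwise. A map $f'$ from the generic fiber of $\mathcal C_{v'}$ to $X_{\tilde\tau_v}$ with vectors $\pi'_i$ can be written, for each $v$ in $\Gamma_{v'}$, as
\[
f'=\theta_v\prod_i\ell_{v,i}^{\pi'_i},\qquad\theta_v\equiv s^{\xi_v}t_v,
\]
with $\xi_v\in N_{\tilde\tau_v}\otimes\QQ$ and $t_v\in T_{\tilde\tau_v}$. The function $\ell_{v,i}$ reduces on $C_v$ to $[y,p_k]$, where $k$ is the flag or free leg at $v$ leading to $i$. Hence at the generic point of $C_v$, the map $f'$ specializes to
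\begin{equation}\label{eqn:special}
t_v\prod_k[y,p_k]^{\tpi_k}\quad\text{restricted to the lattice of the face $\tilde\tau_v^{\xi_v}$}.
\end{equation}

Let $e\in S$. If $i$ is located beyond $e$, then $\ell_{v,i}=q_e\ell_{w,i}$, and the $\pi'_i$ for such $i$ sum to $-\tpi_{\bar h}$. For all other $i$ we have $\ell_{v,i}=\ell_{v,i}(b_e)\,\ell_{w,i}$. The constant $\ell_{v,i}(b_e)$ is $c_i$ if $\phi(i)=e$, and otherwise reduces to $[h,k]$ with $k$ as above. Comparing the two expressions for $f'$ gives
\begin{equation}\label{eqn:edgeS}
s^{\xi_w-\xi_v}E_{\bar h}/E_h\equiv(-q_e)^{-\tpi_{\bar h}}\prod_{\phi(i)=e}c_i^{\pi'_i}.
\end{equation}
Let $e\notin S$. Evaluate $f'$ at $x_v=b_e$ and at $x_w=\infty$. The two values in $T_{\tilde\tau_e}(\LL)$ agree modulo $1+\fm$ if and only if
\begin{equation}\label{eqn:edgeN}
s^{\xi_w-\xi_v}E_{\bar h}/E_h\equiv\prod_{\phi(i)=h}c_i^{\pi'_i}\prod_{\phi(i)=\bar h}c_i^{-\pi'_i}\qquad\text{on }M_{\tilde\tau_e}.
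\end{equation}
These products are over unmarked legs; the two half-edges of $\Gamma'$ have vectors vanishing on $M_{\tilde\tau_e}$.

\emph{Step 3: necessity.} Take a family of stable maps with generic type $\Gamma'$ and the given special fiber, and let $\phi$ be its placement. A point of an orbit specializes into the closure of that orbit, which gives the inclusions in (D1). Comparing \eqref{eqn:special} with the special fiber shows that $\tilde\tau_v^{\xi_v}=\tau_v$, that $\tpi_h$ restricts to $\pi_h$, and that $t_v$ restricts to the given point of $T_{\tau_v}$. Taking valuations in \eqref{eqn:edgeS} and \eqref{eqn:edgeN} gives (D2). Restricting them to $\tilde M_e$ gives $E_h=E_{\bar h}$ on $\tilde M_e$. So $(p_k,t_v)$ is a point of $Y_\phi$ over the given point.

\emph{Step 4: sufficiency.} Take a degeneration $\phi$, a point $(p_k,t_v)$ of $Y_\phi$, and a rational solution $(\xi_v,a_i,\lambda)$ of (D2). By the equations of $Y_\phi$, the ratio $E_{\bar h}/E_h$ lies in the subtorus of $T_{\tilde\tau_e}$ annihilating $\tilde M_e$. That subtorus is generated by the one-parameter subgroups appearing on the right of \eqref{eqn:edgeS} or \eqref{eqn:edgeN}. We can therefore choose $c_i$ and $q_e$, of valuations $a_i$ and $\lambda$, so that these relations hold.

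Set $b_e=z_h$ and form the family of curves of Step 1. The $c_i$ determine the positions of the legs located at edges and half-edges. Put all other legs at points with the prescribed reductions. After multiplying the $c_i$ by elements of $1+\fm$, we may assume that all the points are distinct.

We define $\theta_v\equiv s^{\xi_v}t_v$ recursively, with equality at the root. Across $e\in S$, the element $\theta_w$ is determined by $\theta_v$, and it has the required form by \eqref{eqn:edgeS}. Across $e\notin S$, requiring that the maps glue exactly prescribes $\theta_w$ on $M_{\tilde\tau_e}$. By \eqref{eqn:edgeN}, the prescribed value differs from $s^{\xi_w}t_w$ by a homomorphism $M_{\tilde\tau_e}\to1+\fm$. We extend this homomorphism to $\tilde M_w$ by divisibility. The result is a stable map $f'$ of type $\Gamma'$ over $\LL$.

It remains to extend $f'$ over the special fiber. Let $z$ be a closed point of $\mathcal C_{v'}$, corresponding to a flag or an edge, or non-special on some $C_v$. Let $\tau$ be the face of that flag, edge or vertex, and choose $u\in\tau$. For $u'\in\tau'_{v'}$ consider the function $\chi^{u'-u}\circ f'$. Its order along the section $i$ is $\pi'_i(u'-u)$. If this section passes through $z$, the order is non-negative, since $u\in\tau_{\phi(i)}\subseteq\tau'_i$. Its order along a component $C_v$ through $z$ is a positive multiple of $\xi_v(u'-u)$, which is non-negative since $u\in\tau_v$. By normality the function is regular at $z$.

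Thus $f'$ extends to every $\mathcal C_{v'}$. The extensions agree on the gluing sections because $X$ is separated. By \eqref{eqn:special}, the special fiber is the given stable map.
\end{proof}

\subsection{Dominance}\label{sec:dominance}
\begin{proof}[Proof of Proposition \ref{prop:transverse}]
We treat both statements at once. Fix a tuple $p$ of the vectors that are remembered by the target $Y_\Gamma$ or $\bar Y_\Gamma$. The \emph{forgotten} vectors are those of the free legs and, in the second case, those of all flags at ghosts. Let
\[
\partial:\bigoplus M_v^*\otimes\RR\to\bigoplus M_e^*\otimes\RR,\qquad
\tilde\partial:\bigoplus\tilde M_v^*\otimes\RR\to\bigoplus\tilde M_e^*\otimes\RR
\]
be the sums of signed restrictions. Both are surjective, and $\tilde\partial$ restricts to $\iota_{F_v}$ on $W_v$. The fiber of the target over $p$ has dimension $\dim\ker\partial$.

The equations of $Y_\phi$ say that the image of $(t_v)$ in $\prod_e\Hom(\tilde M_e,\KK^*)$ is the inverse of a tuple of monomials in the brackets. Let $\mathcal D$ be the closure of the set of values of this tuple as the forgotten vectors vary. Then $\trop\mathcal D$ is the Minkowski sum of the following contributions, by \S\ref{sec:trop}.

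Suppose $i$ is a free leg at a vertex $v$ whose flags are remembered. The tuples $([h,i])_{h\in F_v}$ tropicalize to the union of the cones $\RR(1,\ldots,1)+\RR_{\geq0}e_h$. So $i$ contributes the union over $h\in F_v$ of the cones
\[
\RR\,\iota_{F_v}(\pi'_i)+\RR_{\geq0}\,\iota_{\{h\}}(\pi'_i).
\]
Suppose $v$ is a ghost whose vectors are all forgotten. We use the tropical Grassmannian. Since $\tpi_h$ vanishes on $\tilde M_e$ and $\sum_k\tpi_k=0$, the tuple $(\omega_{hk})$ contributes
\[
\iota_{F_v}\Bigl(\sum_ka_k\tpi_k\Bigr)+\sum_{I\in\mathcal I}\lambda_I\,\iota_I\Bigl(\sum_{k\in I}\tpi_k\Bigr).
\]
Thus $\trop\mathcal D$ is a union of cones in $W$. Modulo $\tilde\partial(\bigoplus W_v)$, their linear spans are the spans of the collections of vectors allowed in Definition \ref{defn:transverse}.

Consider the image of the fiber of $Y_\phi$ over $p$. Its closure tropicalizes to the image of $\tilde\partial^{-1}(-\trop\mathcal D)$ under restriction to $\bigoplus M_v$. It therefore has dimension $\dim\ker\partial$ if and only if, for the span $\Lambda$ of one of the cones, every element of $\ker\partial$ lifts to $\tilde\partial^{-1}(\Lambda)$.

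We claim that this is equivalent to $\Lambda+\tilde\partial(\bigoplus W_v)=W$. If this equality holds, any lift of an element of $\ker\partial$ is sent by $\tilde\partial$ into $W$, and so can be corrected by an element of $\bigoplus W_v$. Conversely, write a given element of $W$ as $\tilde\partial\xi$. The restriction of $\xi$ lies in $\ker\partial$, so it has a lift $\xi'$ with $\tilde\partial\xi'\in\Lambda$. Then $\xi-\xi'\in\bigoplus W_v$, which proves the claim.

The condition does not depend on $p$. Hence the image of $Y_\phi$ has the dimension of the target exactly when $\phi$ is transverse, respectively weakly transverse. By Lemma \ref{lemma:twist}(2), the images of the components of $Y_\phi$ are translates of one another, so they all have the same dimension.
\end{proof}

\section{Components of the Hilbert Scheme}\label{sec:hilb}
In this section $\KK$ has characteristic zero and $n=0$.

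\subsection{From Maps to Curves}
Let $\mathcal H\subseteq\Hilb_{dm+1}(X)$ be the open set of reduced connected curves. The Stein factorization $C\to\bar C\to X$ of a stable map $f$ contracts each maximal connected union of ghost components to a point. Near such a point, $\bar C$ looks like a union of coordinate axes. We call $f$ \emph{embedded} if $\bar C\to X$ is a closed embedding. Equivalently, $\bar C\to X$ is injective and the tangent vectors of the branches at each point have linearly independent images.

\begin{lemma}\label{lemma:kappa}
The embedded maps form an open subset $\mathcal U$ of $\Mbar_{0,0}(X,d)$. Taking the image defines a closed surjective map $\kappa:\mathcal U\to\mathcal H$.
\end{lemma}
\begin{proof}
We have $H^1(C,f^*\cO(j))=0$ for all $j\geq0$, because $C$ has genus zero and $f^*\cO(j)$ has non-negative degree on each component. So in a family, $f_*\cO_C$ is flat and commutes with base change. A map is embedded when $\cO_X\to f_*\cO_C$ is surjective. This is an open condition, and on $\mathcal U$ the images form a flat family with Hilbert polynomial $dm+1$.

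Let $C'\in\mathcal H$. Its seminormalization is connected and has Euler characteristic at least $\chi(\cO_{C'})=1$. Hence $C'$ is seminormal of arithmetic genus zero, that is, a tree of smooth rational curves. Inserting a ghost component at each point with three or more branches gives a preimage of $C'$.

If $f$ is any stable map with image cycle $[C']$, then $\cO_{C'}\to f_*\cO_C$ is injective with cokernel of finite length. Both sheaves have Euler characteristic one, so $f$ is embedded with image $C'$. Thus if the images of a family of embedded maps tend to $C'$, its stable limit lies in $\kappa^{-1}(C')$. This shows that $\kappa$ is closed.
\end{proof}

A Cayley tree is \emph{collapsed} if no two ghosts are adjacent. Contracting the edges between ghosts turns any Cayley tree $\Gamma^+$ into a collapsed one $\Gamma$, and identifies $\bar Y_{\Gamma^+}$ with $\bar Y_\Gamma$. In particular the two trees have the same twists. The map $\bar C\to X$ depends only on the point of $\bar Y_\Gamma$, and it determines that point up to coordinate changes and automorphisms of $\Gamma$.

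\subsection{Embedded Cayley Trees}
Fix a collapsed twisted Cayley tree $(\Gamma,\eps)$. We give three conditions, which control the components of $\bar C$, its singular points, and its pairs of points. The first is:
\begin{itemize}
\item[(E1)] At each vertex that is not a ghost, the non-zero $\pi_k$ form a primitive smooth Cayley structure.
\end{itemize}

A singular point of $\bar C$ corresponds to a ghost, or to an edge between two non-ghosts. Let $\tau$ be its face, and let $h_1,\ldots,h_r$ be the flags at non-ghost vertices $v_1,\ldots,v_r$ giving its branches. Fix $u_0\in\tau$ and an extension $\hat\eps:U_\Gamma\to\KK^*$ of $\eps$. Let $\Theta_j\subseteq\KK^\A$ be spanned by the vectors
\[
\sum_{u\in\tau}\pi_k(u-u_0)\,e_u\quad(k\in F_{v_j})\qquad\text{and}\qquad\sum_{u\in\mathcal B}\hat\eps\bigl(E_{h_j}(u-u_0)\bigr)\,e_u,
\]
where $\mathcal B$ runs over the classes of $\{u\in\tau_{v_j}:\hat\pi_{h_j}(u)=1\}$ modulo $\QQ M_\tau$. The second condition is:
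\begin{itemize}
\item[(E2)] At each singular point, $\dim\sum_{j\in J}\Theta_j\geq\#J$ for all $J\subseteq\{1,\ldots,r\}$.
\end{itemize}
The proof below shows that the choices do not matter, and that for normal $X$ the coefficients $\hat\eps(\cdots)$ may be replaced by $1$.

A \emph{site} is a leg, an edge, or a non-ghost vertex. It stands for the corresponding point of $\bar C$ or, for a vertex, the set of non-special points of the component. Two sites are \emph{separated} if they do not lie on a common irreducible component of $\bar C$. We say that flags $k$ and $l$ \emph{agree} on a lattice if $E_k(m)/E_l(m)\in\ker\eps$ for all $m$ in that lattice.

Let $a$ and $b$ be separated sites with the same face $\tau$. If $a$ is a vertex, let $N_a\subseteq N_\tau\otimes\RR$ be the span of its vectors $\pi_k$ and let $h_a$ be its flag pointing toward $b$. Otherwise let $N_a=0$ and let $h_a$ be a flag belonging to $a$. Define $N_b$ and $h_b$ likewise.

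Suppose $a$ and $b$ are both vertices and $\dim(N_a+N_b)=2$. The vectors at $a$ are the counterclockwise edge vectors of a convex polygon $\Delta_a$, possibly a segment, and similarly for $b$. Measuring area with respect to $N_\tau\cap(N_a+N_b)$, set
\[
\MV(a,b)=\area(\Delta_a+\Delta_b)-\area(\Delta_a)-\area(\Delta_b).
\]
Write $|\pi|$ for the lattice length of $\pi\in N_\tau$. Let $\mu(a,b)$ be the sum of $\min(|\pi_k|,|\pi_l|)$ over the pairs $(k,l)\in F_a\times F_b$ such that $\pi_k$ and $\pi_l$ span the same ray and $k,l$ agree on $M_\tau\cap\pi_k^\perp$. Add $1$ to $\mu(a,b)$ if the two components meet in $\bar C$ at a point with face $\tau$.

We say that $a$ and $b$ \emph{collide} if $h_a$ and $h_b$ agree on $M_\tau\cap(N_a+N_b)^\perp$ and one of the following holds:
\begin{enumerate}
\item $\dim(N_a+N_b)\leq1$;
\item $a$ and $b$ are vertices, $\dim(N_a+N_b)=2$, and $\MV(a,b)>\mu(a,b)$.
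\end{enumerate}
The last condition is:
\begin{itemize}
\item[(E3)] No two separated sites with the same face collide.
\end{itemize}

\begin{defn}
A collapsed twisted Cayley tree is \emph{embedded} if it satisfies (E1), (E2) and (E3).
\end{defn}

\begin{thm}\label{thm:embedded}
A general map in $Z^\circ_{\Gamma,\eps}$ is embedded if and only if $(\Gamma,\eps)$ is embedded.
\end{thm}
\noindent The proof is given in \S\ref{sec:embedded}.

\subsection{Hilbert-Maximal Cayley Trees}
\begin{defn}\label{defn:hilbmax}
A collapsed twisted Cayley tree $(\Gamma,\eps)$ is \emph{Hilbert-maximal} if there is no weakly transverse degeneration $\Gamma'\rightsquigarrow\Gamma^+$ compatible with $\eps$ in which $\Gamma^+$ collapses to $\Gamma$ and $\Gamma'\not\cong\Gamma$ is collapsed.
\end{defn}

\begin{thm}\label{thm:hilb}
For embedded $(\Gamma,\eps)$, let $H_{\Gamma,\eps}$ be the closure of $\kappa(Z^\circ_{\Gamma,\eps}\cap\mathcal U)$ in $\Hilb_{dm+1}(X)$. The map $(\Gamma,\eps)\mapsto H_{\Gamma,\eps}$ is a bijection from the isomorphism classes of Hilbert-maximal embedded twisted Cayley trees to the irreducible components of $\Hilb_{dm+1}(X)$ whose general element is reduced and connected. Moreover,
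\[
\dim H_{\Gamma,\eps}=\dim Z_{\Gamma,\eps}-\sum_{v\text{ ghost}}(\#F_v-3).
\]
\end{thm}
\begin{proof}
By Lemma \ref{lemma:kappa} and Theorem \ref{thm:embedded}, the sets $\kappa(Z^\circ_{\Gamma,\eps}\cap\mathcal U)$ for embedded $(\Gamma,\eps)$ partition $\mathcal H$ into irreducible constructible sets. On each of them $\kappa$ forgets exactly the moduli of the ghost components, which gives the dimension formula. As in Corollary \ref{cor:maps}, $H_{\Gamma,\eps}$ fails to be a component if and only if it lies in $H_{\Gamma'}:=\bigcup_{\eps'}H_{\Gamma',\eps'}$ for some collapsed $\Gamma'\not\cong\Gamma$.

Since $\mathcal U$ is open and $\kappa$ is closed, we have $H_{\Gamma'}\cap\mathcal H=\kappa(Z_{\Gamma'}\cap\mathcal U)$. The stable maps with the same image as an embedded point $\bar y\in\bar Y_{\Gamma,\eps}$ are given by the points over $\bar y$ of the varieties $Y_{\Gamma^+}$, where $\Gamma^+$ collapses to $\Gamma$. By Theorem \ref{thm:closure}, the curve of $\bar y$ thus lies in $H_{\Gamma'}$ if and only if $\bar y$ is in the image of $Y_\phi$ for some $\phi:\Gamma'\rightsquigarrow\Gamma^+$. There are finitely many such $\phi$. So $H_{\Gamma,\eps}\subseteq H_{\Gamma'}$ if and only if a component of some $Y_\phi$ dominates $\bar Y_{\Gamma,\eps}$. By Proposition \ref{prop:transverse}, this means that $\phi$ is weakly transverse and compatible with $\eps$.
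\end{proof}

For trees with one vertex, (E2) and (E3) are vacuous. By Remark \ref{rem:onevertex} and the openness of $\mathcal U$, we recover \cite[Corollary 5.2.3]{IL}.

\subsection{Tangents and Intersections}\label{sec:embedded}
\begin{proof}[Proof of Theorem \ref{thm:embedded}]
Write $Y=Y_{\Gamma,\eps}$. It is irreducible and smooth, and it surjects onto $P$. By Theorem \ref{thm:IL}, (E1) holds exactly when a general map embeds each component of $\bar C$. We assume this from now on.

We use two kinds of variation inside $Y$. First, we may translate the part of the curve on one side of an edge $e$ by the subtorus of $T$ annihilating $M\cap\QQ M_e$. Second, given a half-edge $h$ at $v$, we may move the vectors $p_k$ for $k\in F_v\setminus\{h\}$ while fixing $p_h$, $E_h$, and everything on the other side of $h$. Indeed, the remaining gluing equations can be solved one at a time, moving away from $v$. On $C_v$ the map is
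\begin{equation}\label{eqn:based}
f(y)=E_h\,[y,p_h]^{\pi_h}\prod_{k\neq h}\bigl([y,p_k]/[h,k]\bigr)^{\pi_k}.
\end{equation}

\emph{Tangent vectors.} Consider a singular point of $\bar C$, with notation as in (E2). Put $h=h_j$ and $y=p_h+zp^*$, where $[p^*,p_h]=1$, and set $\gamma_k=[p^*,p_k]/[h,k]$. By \eqref{eqn:based}, on the $j$th branch
\[
x_u/x_{u_0}=E_h(u-u_0)\,z^{\hat\pi_h(u)}\prod_{k\neq h}(1+\gamma_kz)^{\pi_k(u-u_0)}\qquad(u\in\tau_{v_j}).
\]
For $u\in\tau$ the factor $E_h(u-u_0)$ is the same for all $j$, so we may rescale these coordinates to remove it. The tangent vector becomes
\[
w_j=\sum_{u\in\tau}\sum_{k\neq h}\gamma_k\pi_k(u-u_0)\,e_u+\sum_{\hat\pi_h(u)=1}E_h(u-u_0)\,e_u.
\]

The tuple $(E_{h_j})_j$ lies in the subgroup $\mathcal G\subseteq\prod_jT_{v_j}$ of tuples that agree on $M_\tau$. The extensions of $\eps$ form a connected set, so this tuple lies in the same component of $\mathcal G$ as $(\hat\eps\circ E_{h_j})_j$. (If $X$ is normal, $\mathcal G$ is connected.) The identity component of $\mathcal G$ is generated by the diagonal image of $T$ and the subtori $T_j^0\subseteq T_{v_j}$ annihilating $M_{v_j}\cap\QQ M_\tau$. Translating the whole curve realizes the former and does not affect linear independence. The first kind of variation realizes each $T^0_j$. Neither moves the $p_k$.

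We may therefore treat the $w_j$ as varying independently, with the $\gamma_k$ general and $E_{h_j}$ ranging over $(\hat\eps\circ E_{h_j})T_j^0$. Decomposing into weight spaces for $T_j^0$ shows that the possible values of $w_j$ span $\Theta_j$. Rado's theorem \cite{Rado} says that sets of vectors have linearly independent representatives if and only if, for each $J$, the sets indexed by $J$ together span a space of dimension at least $\#J$. So (E2) holds exactly when the tangent vectors are independent for a general map. We assume this as well.

\emph{Injectivity.} If two distinct points of $\bar C$ have the same image, they belong to separated sites $a,b$ with the same face $\tau$. Fix such sites. We show that a general map is not injective on $\bar C$ if they collide, and that it identifies no point of $a$ with a point of $b$ if they do not. Let $r=\dim(N_a+N_b)$, and let $\nu$ be the number of vertices among $a$ and $b$.

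A character $m\in M_\tau\cap(N_a+N_b)^\perp$ is constant on both sites, with values $E_{h_a}(m)$ and $E_{h_b}(m)$. If $h_a$ and $h_b$ do not agree on this lattice, Lemma \ref{lemma:twist}(3) shows that the two images are disjoint in general. So assume that they agree. Both images then lie in one coset of an $r$-dimensional subtorus of $T_\tau$.

If $r=0$, the coset is a point. If $r=1$, one site is a vertex and its component covers the whole coset. In both cases the map is not injective.

Suppose $r>\nu$. Consider the smooth variety, of dimension $\dim Y+\nu$, of points of $Y$ together with a point $y_a$ of $a$ and a point $y_b$ of $b$. It maps to $T_\tau$ by $f(y_a)/f(y_b)$. If $a$ is a vertex, the second kind of variation with $h=h_a$ fixes $f(y_b)$. By \eqref{eqn:based}, it moves $f(y_a)$ to first order in each direction $\pi_k$ with $k\neq h_a$, and these span $N_a$. The same holds for $b$. So the differential has rank at least $r$ everywhere, and the fiber over $1$ has dimension less than $\dim Y$. A general map therefore identifies no such points.

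The remaining case is $r=\nu=2$. Compactify the coset to a smooth toric surface whose fan contains the rays of all non-zero $\pi_k$ at $a$ and $b$. The closures $C'_a$ and $C'_b$ of the two images have intersection number $\MV(a,b)$, since up to a common rotation $\Delta_a$ and $\Delta_b$ are their Newton polygons. A flag $k$ with $\pi_k\neq0$ gives a branch through a point of the boundary divisor of its ray. The position of that point is given by $E_k$ on $M_\tau\cap\pi_k^\perp$.

If $\dim N_a=2$ and $k\neq h_a$, then by \eqref{eqn:based} this boundary point moves with $p_k$ while $C'_b$ stays fixed. So in general it does not lie on $C'_b$. The same holds with $a$ and $b$ exchanged. It follows that $C'_a\neq C'_b$ in general. This is also clear if $N_a$ and $N_b$ are both lines, as they are then distinct.

By Lemma \ref{lemma:twist}(3), the pairs of branches meeting on the boundary for a general map are the pairs $(k,l)$ counted in $\mu(a,b)$. Take such a pair, and let $\varrho$ be the primitive generator of its ray. Since $r=2$, we may assume that $\dim N_a=2$, and then $k=h_a$. Choose monomial coordinates $\alpha_0,\beta$ on the coset on which $\varrho$ takes the values $0,1$. Let $\alpha$ be $\alpha_0$ minus its value at the boundary point.

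The function $\alpha_0$ is non-constant on $C_a$ and does not involve $p_k$, which is a general point. So $\alpha$ is a local parameter at $p_k$, and the branch $k$ has an equation $\beta=c\,\alpha^{|\pi_k|}+\cdots$. In the same way, the branch $l$ is $\beta=c'\alpha^{|\pi_l|}+\cdots$ if $\dim N_b=2$. If $\dim N_b=1$, it is $\alpha=0$, and $|\pi_l|=1$ by (E1). Translating the side of $a$ in the direction $\varrho$ is a variation of the first kind. It rescales $c$ and fixes $C'_b$, so $c\neq c'$ in general. In either case the two branches meet with multiplicity $\min(|\pi_k|,|\pi_l|)$.

Finally, if the two components meet in $\bar C$ at a point with face $\tau$, that point contributes exactly $1$ by (E1) and (E2). Hence $\MV(a,b)-\mu(a,b)$ counts, with multiplicity, the other common points of $C'_a$ and $C'_b$ in $T_\tau$. Such points exist exactly when $a$ and $b$ collide.
\end{proof}

\section{Criteria for Maximality}\label{sec:criteria}
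The characteristic is again arbitrary.

\subsection{Irreducible Curves}
Let $\mathcal P(\tau)$ be the semigroup of affine functions $\tau\to\ZZ_{\geq0}$. Suppose $\tau$ is a facet of $\tau'$. An affine function on $\tau'$ that vanishes on $\tau$ has constant sign on $\tau'\setminus\tau$. So if an element of $\mathcal P(\tau)$ has an extension in $\mathcal P(\tau')$, it has a smallest one.

\begin{prop}\label{prop:onevertex}
A Cayley structure $\pi$ of degree $d$ on $\tau$ is maximal if and only if both of the following hold.
\begin{enumerate}
\item No $\hat\pi_k$ is a sum of two non-zero elements of $\mathcal P(\tau)$.
\item For each face $\tau'$ having $\tau$ as a facet, either some $\hat\pi_k$ has no extension in $\mathcal P(\tau')$, or the sum of the smallest extensions exceeds $d$ on $\tau'\setminus\tau$.
\end{enumerate}
\end{prop}
\begin{proof}
By Remark \ref{rem:onevertex} we may use the order $\leq$. If (1) fails, both summands have minimum zero, and splitting $\hat\pi_k$ gives a larger Cayley structure. If (2) fails, then $d$ minus the sum of the smallest extensions lies in $\mathcal P(\tau')$ and vanishes on $\tau$. Adding it to one of the extensions gives a Cayley structure on $\tau'$ that restricts to $\pi$.

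Conversely, suppose $\pi\leq\pi'$ via $\phi$, with $\pi'$ not isomorphic to $\pi$. If $\pi'$ is defined on $\tau$, then $\phi$ is not injective and (1) fails. Otherwise choose a face $\tau'$ of the domain of $\pi'$ having $\tau$ as a facet. The functions $\sum_{\phi(i)=k}\hat\pi'_i|_{\tau'}$ extend the $\hat\pi_k$ and have sum $d$, so (2) fails.
\end{proof}

\subsection{Smooth Toric Varieties}
Assume that $X$ is smooth, with Picard rank $r$ and invariant prime divisors $D_\rho$. The classes $\beta_v$ of the components of a stable map depend only on its type, and hence so do the numbers $\delta(\boldsymbol\tau')$ defined in \eqref{eqn:delta}.

\begin{thm}\label{thm:smooth}
Let $X$ be smooth and let $f$ be a stable map of type $\Gamma$. Then
\[
\dim_f\Mbar_{0,n}(X,d)=\max\{\delta(\boldsymbol\tau'):\tau'_v\supseteq\tau_v\text{ for all }v\}.
\]
Consequently, $\Gamma$ is maximal if and only if every such $\delta(\boldsymbol\tau')$ is at most \eqref{eqn:dim}.
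\end{thm}
\begin{proof}
Add $n'$ markings to the source $C$ to make it a stable curve, including a marking $q_v$ on each $C_v$. Let $B\subseteq\Mbar_{0,n+n'}$ be the complement of the boundary divisors that do not contain this curve. On the universal curve over $B$ set
\[
\mathcal L_\rho=\cO\Bigl(\sum_v(D_\rho\cdot\beta_v)\,q_v\Bigr).
\]
Cox \cite{Cox} shows that maps to $X$ correspond to collections of line bundles satisfying the linear relations among the $D_\rho$, together with sections $s_\rho$ that are non-degenerate. Non-degeneracy means that at each point, the rays $\rho$ with $s_\rho=0$ span a cone of the fan.

Let $Q$ be the scheme of points of $B$ with non-degenerate sections $s_\rho$ of the $\mathcal L_\rho$ that define an $n$-marked stable map. Line bundles on genus zero curves are determined by their multidegrees, also locally in families. Hence $Q\to\Mbar_{0,n}(X,d)$ is smooth of relative dimension $n'+r$, the fibers recording the extra markings and the scaling of the sections. Fix a point $z\in Q$ over $f$.

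Given any faces $\tau'_v$, let $B'\subseteq B$ be the locus where all nodes $vw$ with $\tau'_v\neq\tau'_w$ persist. It is smooth, and
\[
\dim B'=n+n'-3-\#\{e=vw:\tau'_v\neq\tau'_w\}.
\]
Let $V_\rho$ be the set of vertices $v$ with $X_{\tau'_v}\not\subseteq D_\rho$. Over $B'$, the universal curve is the union of two flat families, corresponding to $V_\rho$ and to its complement. Let $Q'\subseteq Q$ be the closed locus over $B'$ where each $s_\rho$ vanishes on the second family. Such an $s_\rho$ is a section of the line bundle $\mathcal L'_\rho$ on the first family obtained by twisting $\mathcal L_\rho$ down by the nodes joining the two families. Its Euler characteristic on a fiber is
\[
\chi_\rho=\sum_{v\in V_\rho}(D_\rho\cdot\beta_v+1)-\#\{\text{edges with an end in }V_\rho\}.
\]
Exactly $r+\dim\tau$ of the $D_\rho$ fail to contain $X_\tau$, and by adjunction their sum restricts to $-K_{X_\tau}$. An edge $vw$ has an end in $V_\rho$ exactly when $D_\rho$ fails to contain $X_{\tau'_v\vee\tau'_w}$. Since a tree has one more vertex than it has edges, we obtain
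\[
\dim B'+\sum_\rho\chi_\rho=\delta(\boldsymbol\tau')+n'+r.
\]
Note that $z\in Q'$ if and only if $\tau'_v\supseteq\tau_v$ for all $v$.

Locally on $B'$, the cohomology of $\mathcal L'_\rho$ is computed by a map of vector bundles $\mathcal F^0_\rho\to\mathcal F^1_\rho$ whose ranks differ by $\chi_\rho$. So $Q'$ is cut out in an open subset of the total space of $\bigoplus\mathcal F^0_\rho$ by $\sum\rank\mathcal F_\rho^1$ equations. By Krull's theorem, it has dimension at least $\dim B'+\sum\chi_\rho$ at every point. This proves that $\dim_f\geq\delta(\boldsymbol\tau')$.

For the other inequality, let $Q_1$ be an irreducible component of $Q$ through $z$. Let $\tau'_v$ be the face of the component containing $q_v$ at a general point of $Q_1$. Then $Q_1\subseteq Q'$, so $\tau'_v\supseteq\tau_v$. At a general point of $Q_1$, the section $s_\rho$ of $\mathcal L'_\rho$ does not vanish identically on any component. So $\mathcal L'_\rho$ has non-negative degree on each component, whence $h^1=0$ and $h^0=\chi_\rho$. It follows that $\dim Q_1\leq\dim B'+\sum\chi_\rho$, as required.

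Finally, $Z_\Gamma$ is a component exactly when the dimension of $\Mbar_{0,n}(X,d)$ at its general point is $\dim Z_\Gamma$. The last claim follows from Corollary \ref{cor:maps}.
\end{proof}

\begin{rem}
For singular $X$, the local dimension is not determined by the type. Take the cone of Example \ref{ex:cone}, and two rulings glued at the vertex. The local dimension is $2$ when the rulings are distinct. When they coincide, the map also lies in the three-dimensional family of double covers of rulings.
\end{rem}

\subsection{Hirzebruch Surfaces}
Let $\FF_a$ be the Hirzebruch surface with a section $D$ of self-intersection $-a<0$. For a vertex $v$ of a tree, let $m_v$ be the number of edges at $v$, not counting legs.

\begin{cor}\label{cor:hirzebruch}
Let $\beta\neq0$ be a curve class on $\FF_a$. The irreducible components of $\Mbar_{0,n}(\FF_a,\beta)$ correspond bijectively to the isomorphism classes of $n$-marked trees with black and white vertices, labeled by classes $\beta_v$ with sum $\beta$, such that
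\begin{enumerate}
\item adjacent vertices have different colors;
\item if $v$ is white, then $\beta_v$ is non-zero and nef, and $\beta_v\cdot D\geq m_v$;
\item if $v$ is black, then $\beta_v=k_vD$ with $ak_v>m_v$.
\end{enumerate}
A general map in the component has the given dual tree, and sends exactly the black components into $D$.
\end{cor}
\begin{proof}
We use the notation of the previous proof. The three invariant divisors other than $D$ are nef. On every fiber their line bundles $\mathcal L_\rho$ are globally generated with $h^1=0$, so their sections form vector bundles over $B$. At a general point of a component of $Q$ these three sections are thus general, and they vanish identically on no component of the curve. So every $\tau_v$ is either the full polygon (call $v$ white) or the edge of $D$ (call $v$ black).

The maps with a given colored and labeled dual tree are parametrized by an open subset of a vector bundle over a stratum of $B$. If they exist, they form an irreducible locus of dimension $\delta(\boldsymbol\tau)$ minus the number of edges joining vertices of the same color. By Theorem \ref{thm:smooth}, this locus can be a component only if (1) holds. Then (2) is necessary, because on a white component no section vanishes identically and the section of $D$ vanishes at all $m_v$ nodes. Here $\beta_v=0$ would force $m_v=0$ and hence $\beta=0$.

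Conversely, assume (1) and (2), and that $\beta_v=k_vD$ with $k_v>0$ for black $v$. Take the section of $D$ to be zero on exactly the black components, and take the other three sections to be general. The section of the invariant curve disjoint from $D$ has degree zero on the black components. It therefore has no common zero with the section of $D$. The sections of the two invariant fibers have no common zero either. So the locus is non-empty.

It remains to apply Theorem \ref{thm:smooth}. A choice of $\boldsymbol\tau'$ turns some set of black vertices white. By (1) their effects on $\delta$ add up, and each changes $\delta$ by $1-ak_v+m_v$. The locus is thus a component if and only if $ak_v>m_v$ for every black vertex.
\end{proof}

For example, let $a=1$ and let $\beta$ be twice the class of a line. There is one tree with a single white vertex. The only other trees have one white vertex and one black vertex with $k_v=2$, and the markings may be distributed in $2^n$ ways. This recovers the count of $2^n+1$ components in \cite{CM}.

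\end{document}
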